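\documentclass[a4paper,10pt]{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[Def]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hh}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{Relative Brauer Groups and the Image of the Universal Torsor Evaluation Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

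\begin{document}

\maketitle

\begin{abstract}
Let $X$ be the quotient of a connected linear group by a connected subgroup over a field $K$ of characteristic zero. A universal torsor on a smooth compactification of $X$ defines a map $X(K)/R\to\Hh^1(K,S)$. Pirani proved that this map can be injective without being surjective over a field of cohomological dimension $2$, and that it can be zero with target $\Z/p\Z$ over certain fields $k((t))$, with $k$ an $l$-adic field. We give a short proof of both theorems. We use a single family of homogeneous spaces, for which $\Hh^1(K,S)$ is the $p$-torsion of a relative Brauer group and the image of the map can be computed exactly.
\end{abstract}

\section*{Introduction}

Let $K$ be a field of characteristic zero. Manin's $R$-equivalence on the rational points of a $K$-variety $X$ is generated by the pairs of points that are values, at $K$-points, of one rational map $\mathbb P^1_K\dashrightarrow X$. We consider the case $X=G/H$, where $H\subset G$ are connected linear $K$-groups. Choose a smooth compactification $X_c$ of $X$, and write $S$ for the torus with character module $\Pic(\overline{X_c})$. Let $Y\to X_c$ be the universal $S$-torsor whose fibre at the base point $[1_G]$ is trivial. The class of the fibre of $Y$ at a rational point depends only on the $R$-equivalence class of the point \cite[Section 2.7]{CTS87}, so we have evaluation maps
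\[
\ev\colon X(K)/R\longrightarrow \Hh^1(K,S),\qquad \ev_c\colon X_c(K)/R\longrightarrow \Hh^1(K,S).
\]

When $X$ is a torus, $\ev$ is bijective by a theorem of Colliot-Th\'el\`ene and Sansuc \cite[Theorem 2]{CTS77}. For general $X$, Colliot-Th\'el\`ene and Kunyavski\u{\i} showed that $S$ is flasque, and that $\ev_c$ is onto if $K$ is `good' \cite[Theorems 5.1 and 6.1]{CTK}. Such a field has cohomological dimension at most $2$, and its finite extensions satisfy Serre's Conjecture II and the equality of period and index. Pirani obtained the same conclusion for $\ev$ in \cite{Pir24}, and showed by two examples that it fails over more general fields \cite[Theorems 1 and 2]{Pir23}.

We give a simpler proof of these last two theorems. To a prime $p$, a suitable \'etale $K$-algebra $E$ and an integer $m\geq1$ we attach, in Section \ref{prelim}, a homogeneous space such that
\[
\Hh^1(K,S)=\Br(E/K)[p],\qquad \operatorname{Im}(\ev)=\Br(E/K)[p]\cap\{\,m[A] : \deg A=mp\,\}.
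\]
A Brauer class can therefore be missed because its index is too large, or because it is not divisible by $m$. The first possibility leads, in Section \ref{dim2}, to the following result.

\begin{thmintro}\label{thm1}
Let $p$ be a prime. There is a field $K$ of characteristic zero and cohomological dimension $2$ carrying a central simple algebra of period $p$ and index at least $p^2$. Over every such field there is a homogeneous space $X=SL_N/H$, with $H$ connected and reductive, for which $\ev\colon X(K)/R\to\Hh^1(K,S)$ is injective and is not surjective.
\end{thmintro}

In \cite{Pir23} a flasque lattice is built first, and an algebra of large index is then extracted from a generic torsor by the index theorem of Karpenko and Merkurjev. We start from the algebra, and a compactness argument provides the torus. This removes both steps, and it is why the theorem holds over every such field. The map $\ev_c$ is not surjective either (Remark \ref{compact}), which answers a question left open in \cite{Pir23}.

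The second possibility is used in Section \ref{laurent}.

\begin{thmintro}\label{thm2}
Let $p$ be an odd prime, let $k$ be an $l$-adic field containing a primitive $p$-th root of unity, and put $K=k((t))$. There is a homogeneous space $X=SL_N/H$ over $K$, with $H$ connected and reductive, such that
\begin{itemize}
\item $\Hh^1(K,S)\simeq\Z/p\Z$,
\item the map $\ev\colon X(K)/R\to\Hh^1(K,S)$ is zero.
\end{itemize}
\end{thmintro}

In \cite{Pir23} it is also assumed that $k$ has no primitive $p^2$-th root of unity. The proof there goes through Borovoi's abelian Galois cohomology, a comparison of connecting maps in the derived category, and duality for $2$-local fields. Here these are replaced by one central extension and by the evaluation of a character of $k^*$ at a root of unity.

Several of our objects come from \cite{Pir23}. The stabilizers are modelled on Propositions 2.1 and 3.1 of that paper, and the tori generalise those of its Proposition 3.6. Under Pirani's hypothesis, the stabilizer in Theorem \ref{thm2} is his. The field in Theorem \ref{thm1} is obtained as in his Subsection 2.3, from theorems of Panin and Suslin, which we use for nothing else. Our contributions are the fixed point criterion in Lemma \ref{torus}, the direct computation in Proposition \ref{stab}, and the compactness argument in Lemma \ref{cover}. No result of \cite{CTK}, \cite{Pir23} or \cite{Pir24} is used in the proofs.

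\subsection*{Notations}

All fields have characteristic zero, and $p$ is a prime. We write $\overline K$ for an algebraic closure of $K$, $\Gamma_K$ for its Galois group, and $\overline V$ for the base change to $\overline K$ of a variety $V$. The character module of a linear group $H$ is $\widehat H$. A torus $F$ is \emph{flasque} if the dual lattice $\widehat F^0$ satisfies $\Hh^1(\Lambda,\widehat F^0)=0$ for every open subgroup $\Lambda\subset\Gamma_K$.

Brauer groups are written additively, and $\Br(E/K)$ is the kernel of $\Br(K)\to\Br(E)$. We identify $\Hh^2(K,\mu_n)$ with the $n$-torsion subgroup $\Br(K)[n]$, and $\Hh^1(K,PGL_n)$ with the set of isomorphism classes of central simple algebras of degree $n$. The connecting map between them is $A\mapsto[A]$.

\section{Preliminary results}\label{prelim}

We first express the evaluation map in terms of the stabilizer. We then define the stabilizers that serve for both theorems.

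\subsection{Reduction to the stabilizer}

The \emph{type} of a torsor over $V$ under a torus $T$ is the map $\widehat T\to\Pic(\overline V)$ obtained by pushing the torsor forward along characters. A universal torsor is one whose type is the identity. We need two standard facts.
\begin{itemize}
\item[(a)] If $\overline K[V]^*=\overline K^*$ and $v\in V(K)$, a $T$-torsor over $V$ with trivial fibre at $v$ is determined up to isomorphism by its type (\cite[Section 2.0]{CTS87}, \cite[Corollary 2.3.9]{Sko}).
\item[(b)] For connected linear groups $H\subset G$ and $X=G/H$, the sequence $\widehat G\to\widehat H\to\Pic(\overline X)\to\Pic(\overline G)$ is exact. The middle map pushes the $H$-torsor $G\to X$ forward along characters (\cite[Proposition 6.10]{San}, \cite[Proposition 3.2]{KKV}).
\end{itemize}

\begin{prop}\label{reduction}
Let $H$ be a connected closed subgroup of $G=SL_N$, and let $X=G/H$. Suppose that the maximal toric quotient $\pi\colon H\to F$ is flasque. Then there is an isomorphism $\Hh^1(K,F)\simeq\Hh^1(K,S)$ that carries the image of $\pi_*\colon\Hh^1(K,H)\to\Hh^1(K,F)$ onto the image of $\ev$. If $\pi_*$ is injective, so is $\ev$.
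\end{prop}

\begin{proof}
Let $Z\to X$ be the pushforward of $G\to X$ along $\pi$. As $\widehat G$ and $\Pic(\overline G)$ vanish, the type of $Z$ is an isomorphism $\widehat F=\widehat H\to\Pic(\overline X)$ by (b), and we treat it as an identification. The units on $\overline G$, hence those on $\overline X$, are constant. So restriction of line bundles gives an exact sequence
\[
0\longrightarrow M\longrightarrow \widehat S=\Pic(\overline{X_c})\overset{r}{\longrightarrow}\Pic(\overline X)=\widehat F\longrightarrow0,
\]
where $M$ is the permutation module on the boundary divisors. It splits, because
\[
\Ext^1_{\Gamma_K}(\widehat F,\Z[\Gamma_K/\Lambda])=\Hh^1(\Lambda,\widehat F^0)=0
\]
for every open subgroup $\Lambda$. Thus the map $j\colon F\to S$ dual to $r$ makes $S$ the product of $F$ and a quasi-trivial torus. By Hilbert 90, $j_*\colon\Hh^1(K,F)\to\Hh^1(K,S)$ is an isomorphism.

The $S$-torsors $j_*Z$ and $Y|_X$ have type $r$ and trivial fibre at $[1_G]$, so they are isomorphic by (a). Hence evaluation on $X(K)$ is the composite
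\[
X(K)\overset{\delta}{\longrightarrow}\Hh^1(K,H)\overset{\pi_*}{\longrightarrow}\Hh^1(K,F)\overset{j_*}{\longrightarrow}\Hh^1(K,S),
\]
where $\delta(x)$ is the fibre of $G\to X$ at $x$. Since $\Hh^1(K,SL_N)$ is trivial, $\delta$ is surjective, and its fibres are the orbits of $SL_N(K)$ \cite[I.5.4]{SerreGC}. Each orbit lies in one $R$-equivalence class, as $SL_N(K)$ is generated by elementary matrices. Both assertions follow.
\end{proof}

\subsection{Construction of the torus and of the stabilizer}

Let $E$ be a non-zero \'etale $K$-algebra, and let $\Omega$ be the finite $\Gamma_K$-set $\Hom_{K\text{-alg}}(E,\overline K)$. We put
\[
P=R_{E/K}(\mathbb G_m),\qquad F=P/\mu_p,
\]
where $\mu_p\subset\mathbb G_m\subset P$ is embedded diagonally.

\begin{Def}
We call $E$ \emph{covering} if every element of $\Gamma_K$ fixes a point of $\Omega$.
\end{Def}

For example, a product of finite extensions $K_1,\dots,K_s\subset\overline K$ is covering whenever $\Gamma_K$ is the union of the subgroups $\Gamma_{K_i}$.

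\begin{lemma}\label{torus}
The connecting map identifies $\Hh^1(K,F)$ with $\Br(E/K)[p]$. If $E$ is covering, then $F$ is flasque.
\end{lemma}

\begin{proof}
By Shapiro's lemma and Hilbert 90, $\Hh^1(K,P)=0$ and $\Hh^2(K,P)=\Br(E)$. So the sequence $0\to\Hh^1(K,F)\to\Br(K)[p]\to\Br(E)$ is exact, which is the first claim.

The lattice $\widehat F$ consists of the vectors of $\Z^\Omega$ whose coordinates have sum divisible by $p$. Its dual is
\[
\widehat F^0=\Z^\Omega+\Z\cdot(1/p,\dots,1/p)\subset\Q^\Omega.
\]
In particular, a vector of $\widehat F^0$ with one zero coordinate lies in $\Z^\Omega$. Let $c\colon\Lambda\to\widehat F^0$ be a cocycle on an open subgroup of $\Gamma_K$. As $\Hh^1(\Lambda,\Q^\Omega)=0$, we can write $c(\sigma)=\sigma v-v$ with $v\in\Q^\Omega$. The coordinate of $c(\sigma)$ at a fixed point of $\sigma$ is zero. So, if $E$ is covering, $c$ takes values in the permutation module $\Z^\Omega$, and is therefore a coboundary.
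\end{proof}

Now let $m\geq1$ and $n=mp$. Our stabilizer is the connected reductive group
\[
H=(P\times SL_n)\big/\{(z^m,z): z\in\mu_n\}.
\]
The map $z\mapsto z^m$ sends $\mu_n$ onto $\mu_p$, and $SL_n$ has no non-trivial characters. Hence the first projection $\pi\colon H\to F$ is the maximal toric quotient.

\begin{prop}\label{stab}
A class $\alpha\in\Hh^1(K,F)=\Br(E/K)[p]$ is in the image of $\pi_*$ if and only if $\alpha=m[A]$ for some central simple $K$-algebra $A$ of degree $n$. If $m=1$, then $\pi_*$ is injective.
\end{prop}

\begin{proof}
Put $\phi(u,z)=uz^{-m}$. We have a morphism of central extensions
\[
\begin{tikzcd}
1\arrow[r]&\mu_p\times\mu_n\arrow[r]\arrow[d,"\phi"]&P\times SL_n\arrow[r]\arrow[d]&F\times PGL_n\arrow[r]\arrow[d,equal]&1\\
1\arrow[r]&\mu_p\arrow[r]&H\arrow[r]&F\times PGL_n\arrow[r]&1.
\end{tikzcd}
\]
The connecting map of the top row sends $(\alpha,A)\in\Hh^1(K,F)\times\Hh^1(K,PGL_n)$ to $(\alpha,[A])$. That of the bottom row thus sends it to $\alpha-m[A]\in\Br(K)[p]$. So $(\alpha,A)$ lifts to $\Hh^1(K,H)$ exactly when $\alpha=m[A]$ \cite[I.5.7]{SerreGC}. This proves the first claim.

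Let $m=1$. Then the class $\pi_*(\xi)=[A]$ determines the image $A\in\Hh^1(K,PGL_p)$ of an element $\xi\in\Hh^1(K,H)$, because Brauer equivalent algebras of the same degree are isomorphic. The kernel of $H\to PGL_p$ is the central torus $P$, so the non-empty fibres of $\Hh^1(K,H)\to\Hh^1(K,PGL_p)$ are orbits of $\Hh^1(K,P)=0$ \cite[I.5.7]{SerreGC}. Hence $A$ determines $\xi$.
\end{proof}

Choose a closed embedding $H\subset SL_N$, and denote $SL_N/H$ by $X(E,m)$. The three preceding statements combine as follows.

\begin{cor}\label{criterion}
Let $E$ be covering, and let $X=X(E,m)$. Then $\Hh^1(K,S)\simeq\Br(E/K)[p]$, and the image of $\ev$ consists of the classes in this group of the form $m[A]$ with $\deg A=mp$. For $m=1$, the map $\ev$ is injective, and its image consists of the classes of index dividing $p$. \qed
\end{cor}

\section{The homogeneous space when $\cd(K)=2$}\label{dim2}

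We construct the space over a given field first, and then show that a suitable field exists.

\subsection{Construction of the \'etale algebra}

\begin{lemma}\label{cover}
If $K$ has finite cohomological dimension, every $\alpha\in\Br(K)$ is split by a covering \'etale algebra.
\end{lemma}

\begin{proof}
The hypothesis implies that $\Gamma_K$ is torsion-free. The closed subgroup generated by any $\sigma\in\Gamma_K$ is thus a product of groups $\Z_q$ for distinct primes $q$, and has cohomological dimension at most $1$. Its fixed field therefore has trivial Brauer group. So $\alpha$ is split by a finite extension $K_\sigma\subset\overline K$ of $K$ on which $\sigma$ acts trivially. The open subgroups $\Gamma_{K_\sigma}$ cover the compact group $\Gamma_K$. Take a finite subcover, and let $E$ be the product of the corresponding fields.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{thm1}]
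Let $\alpha\in\Br(K)$ have period $p$ and index at least $p^2$. Choose a covering algebra $E$ that splits $\alpha$, and let $X=X(E,1)$. By Corollary \ref{criterion}, the map $\ev$ is injective, and $\alpha$ is an element of $\Hh^1(K,S)$ outside its image.
\end{proof}

\begin{rem}\label{compact}
For this space $\ev_c$ has the same image as $\ev$, so it is not surjective. Indeed, let $x\in X_c(K)$ and $\beta=\ev_c(x)\in\Br(E/K)[p]$. The completed local ring at $x$ is $K[[u_1,\dots,u_d]]$. Setting $u_i=c_iu$ for general $c_i\in K$ gives a $K[[u]]$-point of $X_c$ through $x$ whose generic point $x'$ lies in $X$. By Hensel's lemma the pullback of $Y$ to $K[[u]]$ is constant, so $\ev(x')=\beta_{K((u))}$. The constructions of Section \ref{prelim} commute with extension of the base field, hence $\beta_{K((u))}$ has index dividing $p$. The same holds for $\beta$, since a central division $K$-algebra remains a division algebra over $K((u))$.
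\end{rem}

\subsection{Construction of the field}

For $p=2$ the field we need was found by Merkurjev \cite{Mer}. Like \cite[Subsection 2.3]{Pir23}, we use a tower in the style of Ducros \cite{Duc}, together with the following two theorems.
\begin{itemize}
\item (Panin \cite[Corollary 5.2]{Pan}.) If $D$ is a central division algebra over a field $k$, and $Z$ is a torsor under a semisimple simply connected $k$-group, then $D\otimes_kk(Z)$ is a division algebra.
\item (Suslin, see \cite[Theorem 4.7.1]{Gil}.) A field $K$ of characteristic zero has $\cd(K)\leq2$ if and only if $\Nrd\colon A^*\to L^*$ is onto for every finite extension $L/K$ and every central simple $L$-algebra $A$.
\end{itemize}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm1}]
Over $K_0=\mathbb C(x_1,y_1,x_2,y_2)$, let $D$ be the tensor product of the symbol algebras $(x_1,y_1)$ and $(x_2,y_2)$ of degree $p$. It is a central localisation of a skew polynomial ring in four variables over $\mathbb C$, so it has no zero divisors. Thus $D$ is a division algebra of degree $p^2$, and $p[D]=0$.

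Given $K_i$, choose representatives of the isomorphism classes of pairs formed by a semisimple simply connected $K_i$-group and a torsor under it. Let $K_{i+1}$ be the direct limit of the function fields of the products of finitely many of these torsors, and let $K=\bigcup_iK_i$. Each such product is again a torsor under a semisimple simply connected group. By Panin's theorem $D$ remains a division algebra over every $K_i$, hence over $K$. So $D_K$ has period $p$ and index $p^2$; in particular $\cd(K)\geq2$.

A torsor under a semisimple simply connected $K$-group is defined, together with the group, over some $K_i$, and it acquires a point over $K_{i+1}$. Hence, for $L$ and $A$ as in Suslin's theorem,
\[
L^*/\Nrd(A^*)=\Hh^1(L,SL_1(A))=\Hh^1\bigl(K,R_{L/K}(SL_1(A))\bigr)
\]
is trivial. Therefore $\cd(K)=2$.
\end{proof}

\section{The homogeneous space when $K=k((t))$ for an $l$-adic field $k$}\label{laurent}

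Let $p$, $k$ and $K$ be as in Theorem \ref{thm2}. We find a Brauer class of order $p$ that is not divisible by a suitable $m$, and then a covering algebra that splits exactly its multiples. For $\psi\in\Hh^1(k,\Q/\Z)$ and $b\in K^*$, let $(\psi,b)\in\Br(K)$ be the class of the associated cyclic algebra. We use two classical facts.
\begin{itemize}
\item (Witt, see \cite[Section 6.3]{GS}.) For any field $k$ of characteristic zero, $(\beta,\psi)\mapsto\beta+(\psi,t)$ is an isomorphism from $\Br(k)\oplus\Hh^1(k,\Q/\Z)$ to $\Br(k((t)))$.
\item (Local class field theory \cite[Chapter XIV]{SerreLF}.) For an $l$-adic field $k$, the reciprocity map identifies $\Hh^1(k,\Q/\Z)$ with the group of homomorphisms $k^*\to\Q/\Z$ of finite order.
\end{itemize}

The roots of unity of $p$-power order in $k$ form a finite cyclic group. Let $m$ be its order, so that $p$ divides $m$, and let $\zeta$ be a generator. Since $\zeta$ is not a $p$-th power in $k$, there is a character $\chi$ of $k^*$ of order $p$ with $\chi(\zeta)\neq0$. We put $\alpha=(\chi,t)$, a class of order $p$ by Witt's theorem.

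\begin{lemma}\label{indivisible}
No non-zero multiple of $\alpha$ belongs to $m\Br(K)$.
\end{lemma}

\begin{proof}
If $i\alpha\in m\Br(K)$, then $i\chi=m\psi$ for some $\psi$ by Witt's theorem. Hence $i\chi(\zeta)=\psi(\zeta^m)=0$, and $p$ divides $i$.
\end{proof}

By Kummer theory, the cyclic extension defined by $\chi$ is $k'=k(a^{1/p})$ for some $a\in k^*$. Let
\[
E=k'((t))\times\prod_{i=0}^{p-1}K\bigl((a^it)^{1/p}\bigr).
\]
The next lemma should be compared with \cite[Propositions 3.6 and 3.11]{Pir23}.

\begin{lemma}\label{relative}
The algebra $E$ is covering, and $\Br(E/K)$ is generated by $\alpha$.
\end{lemma}

\begin{proof}
The factors of $E$ are all the subextensions of degree $p$ of $K(a^{1/p},t^{1/p})/K$. The Galois group $(\Z/p\Z)^2$ of this extension is the union of its subgroups of index $p$, so $E$ is covering.

The field $k'((t))$ splits $\alpha$. As $p$ is odd, $a$ is the norm of $a^{1/p}$, so $(\chi,a)=0$ and $\alpha=(\chi,a^it)$ for every $i$. Thus $\alpha$ is also split by $K((a^it)^{1/p})$, and it lies in $\Br(E/K)$.

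Conversely, suppose that $E$ splits $\beta+(\psi,t)$, where $\beta\in\Br(k)$. By Witt's theorem for $k'((t))$, the character $\psi$ vanishes over $k'$, so $(\psi,t)$ is a multiple of $\alpha$. Then $E$, and in particular $k((t^{1/p}))$, splits $\beta$. Witt's theorem for this field gives $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $X=X(E,m)$. By Corollary \ref{criterion} and Lemma \ref{relative}, we have $\Hh^1(K,S)\simeq\langle\alpha\rangle\simeq\Z/p\Z$, and the image of $\ev$ is contained in $\langle\alpha\rangle\cap m\Br(K)$. This intersection is zero by Lemma \ref{indivisible}.
\end{proof}

\end{document}
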